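\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\KS}{KS}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
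\newtheorem{convention}[theorem]{Convention}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\title[The index set in the Keisler--Shelah theorem]{The size of the index set in the Keisler--Shelah isomorphism theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C20, 03E35, 03E05}

\begin{document}

\begin{abstract}
By a theorem of Shelah, elementarily equivalent models of size at most $\lambda$ have isomorphic ultrapowers by an ultrafilter on $2^\lambda$. We ask how far this bound can be lowered. We prove in ZFC that an ultrafilter on $\kappa\geq\lambda$ suffices whenever $2^\lambda\leq\kappa^+$ and $\cf([\kappa]^\lambda,\subseteq)\leq\kappa$. For example, if $2^{\aleph_0}=\aleph_2$, then one ultrafilter on $\omega_1$ works for all countable models in countable vocabularies. On the other hand, it is consistent with arbitrarily large continuum that the dense linear orders $\bQ$ and $\omega_1\times\bQ$ have no isomorphic ultrapowers over any $\kappa$ with $\kappa^+<2^{\aleph_0}$. Thus for uncountable $\lambda$ the hypothesis $2^\lambda\leq\kappa^+$ cannot be weakened, and, relative to an inaccessible cardinal, it is consistent that Shelah's bound is exact.
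\end{abstract}

\maketitle

\section{Introduction}

The Keisler--Shelah theorem says that two models are elementarily equivalent exactly when they have isomorphic ultrapowers. This paper is about the size of the index set that the theorem requires. For infinite cardinals $\lambda$ and $\kappa$, let $\KS(\lambda,\kappa)$ be the following statement:
\begin{quote}
if $M\equiv N$ are models of size at most $\lambda$ in a countable vocabulary, then $M^\kappa/\cD\cong N^\kappa/\cD$ for some ultrafilter $\cD$ on $\kappa$.
\end{quote}
It remains true if $\lambda$ is decreased or $\kappa$ is increased. Keisler \cite{keisler61,keisler64} derived $\KS(\kappa^+,\kappa)$ from $2^\kappa=\kappa^+$. In 1971 Shelah \cite{sh13} eliminated the assumption on cardinal arithmetic at the price of a larger index set: $\KS(\lambda,2^\lambda)$ is a theorem of ZFC.

Later work on whether this price has to be paid has concentrated on ultrafilters on $\omega$. Shelah \cite{sh326} showed that $\KS(\aleph_0,\aleph_0)$ can fail when $2^{\aleph_0}=\aleph_2$, and Goto \cite{goto} showed that it fails in the random model. Golshani and Shelah \cite{gs1} refuted $\KS(\aleph_2,\aleph_0)$ in ZFC and proved $\KS(\aleph_1,\aleph_0)$ in the Cohen model. In \cite{gs2} they found models with large continuum in which every non-principal ultrafilter on $\omega$ witnesses $\KS(\aleph_1,\aleph_0)$. They also showed, as did Goto \cite{goto}, that $\KS(\aleph_1,\aleph_0)$ fails if $\mathfrak b>\aleph_1$. These results leave two opposite possibilities open. An index set of size $\lambda^+$ might always suffice, or the theorems of Keisler and Shelah might be all that follows from cardinal arithmetic. We show that neither is the case.

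In Section \ref{sec:zfc} we improve Shelah's bound in ZFC. Theorem \ref{thm:zfc} says that if $\lambda\leq\kappa$ and $\cf([\kappa]^\lambda,\subseteq)\leq\kappa$, then
\[
2^\lambda\leq\kappa^+\implies\KS(\lambda,\kappa),
\]
whatever the value of $2^\kappa$. The covering assumption is automatic if $\kappa<\lambda^{+\omega}$. In particular $2^{\aleph_0}=\aleph_2$ implies $\KS(\aleph_0,\aleph_1)$, which is best possible by \cite{sh326}.

In Section \ref{sec:forcing} we show that the hypothesis $2^\lambda\leq\kappa^+$ is optimal for every uncountable $\lambda$. By Theorem \ref{thm:forcing}, a model of GCH has a c.c.c.\ extension in which $2^{\aleph_0}$ is any prescribed regular uncountable cardinal and, for all uncountable $\lambda\leq\kappa$,
\[
\KS(\lambda,\kappa)\iff 2^\lambda\leq\kappa^+ .
\]
The single pair of orders $\bQ$ and $\omega_1\times\bQ$ witnesses all the failures. It follows that the least index set that works for models of size $\aleph_1$ can have any infinite cardinality, and that, given an inaccessible cardinal, it can have cardinality exactly $2^{\aleph_1}$.

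\section{Shrinking the index set}\label{sec:zfc}

We use Keisler's theorem in the following form; see \cite{keisler64} or \cite[Section 6.1]{ck}. If $2^\kappa=\kappa^+$, then there is an ultrafilter $\cD$ on $\kappa$ such that $M^\kappa/\cD\cong N^\kappa/\cD$ for all models $M\equiv N$ of size at most $\kappa^+$ in a vocabulary of size at most $\kappa$. So our concern is the case $2^\kappa>\kappa^+$. We first isolate a combinatorial object from which an ultrafilter can be built. We then construct it in two different ways, according to a dichotomy about the space ${}^\lambda\lambda$.

\begin{notation}
Let $\lambda$ be an infinite cardinal and let $\cF$ be a proper filter on a set $I$. A subset of $I$ is \emph{positive} if it meets every member of $\cF$. For $G\subseteq{}^I\lambda$, let $\cB(G)$ be the family of subsets of $I$ whose characteristic functions lie in $G$. An \emph{operation} is a function ${}^n\lambda\to\lambda$, where $0\leq n<\omega$. Operations act on ${}^I\lambda$ pointwise.
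\end{notation}

\begin{definition}\label{def:chain}
\begin{enumerate}
\item A function $g\in{}^I\lambda$ is \emph{generic over} $G\subseteq{}^I\lambda$ if the set $\{i\in A: g(i)=f(i)\}$ is positive for every $f\in G$ and every positive $A\in\cB(G)$.
\item A \emph{generic chain} for $(I,\cF,\lambda)$ is a $\subseteq$-increasing sequence $\langle G_\xi:\xi<\theta\rangle$, where $\theta\geq 2^\lambda$ is regular, such that:
\begin{enumerate}
\item $\bigcup_{\xi<\theta}G_\xi={}^I\lambda$;
\item for each operation, $G_\xi$ is closed under it for all large enough $\xi$;
\item for each $\xi$, some function is generic over $G_\xi$.
\end{enumerate}
\end{enumerate}
\end{definition}

The next proof combines two known ideas. One is to extend a filter by means of a function that often agrees with each function considered so far, as in \cite[Proposition 1.7]{sh326} and, with Cohen reals, in \cite{er,gs1,goto}. The other is to treat many elements in one step by means of a sequence of finite partial isomorphisms, as in \cite{gs2}. The second idea matters because the sets $G_\xi$ need not be small.

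\begin{proposition}\label{prop:chain}
Suppose there is a generic chain for $(I,\cF,\lambda)$. Then there is an ultrafilter $\cD$ on $I$ such that $M^I/\cD\cong N^I/\cD$ for all models $M\equiv N$ of size at most $\lambda$ in a vocabulary of size at most $\lambda$.
\end{proposition}

\begin{proof}
It is enough to treat models whose universes are subsets of $\lambda$, in a fixed relational vocabulary with $\lambda$ symbols of each arity. There are $2^\lambda$ elementarily equivalent pairs of such models. Let $\langle G_\xi:\xi<\theta\rangle$ be the chain, and list the pairs as $\langle(M_\xi,N_\xi):\xi<\theta\rangle$, each pair occurring cofinally often.

For each pair $(M,N)$ fix a list $\langle R_v:v<\lambda\rangle$ of the finite subsets of $M\times N$. Let $\fA(M,N)$ be the expansion of $(\lambda,<)$ by the universes and relations of $M$ and $N$ and by the ternary relation ``$(a,b)\in R_v$''. At most $\lambda$ operations are definable in $\fA(M,N)$ without parameters. If $G$ is closed under them, then
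\[
\{i\in I:\fA(M,N)\models\psi(f_0(i),\dots,f_{n-1}(i))\}\in\cB(G)
\]
for every formula $\psi$ and all $f_0,\dots,f_{n-1}\in G$. In particular $\cB(G)$ is then a field of sets. As $\theta>\lambda$ is regular, we may pass to a cofinal subsequence of the chain and assume the following for each $\xi$: the set $G_\xi$ is closed under the operations definable in $\fA(M_\eta,N_\eta)$ for all $\eta\leq\xi$, and some $g_\xi\in G_{\xi+1}$ is generic over $G_\xi$.

We shall choose families $\cE_\xi$ and relations $\pi_\xi$ by induction on $\xi<\theta$. Write $(M,N)=(M_\xi,N_\xi)$, let $\cE_{<\xi}=\{I\}\cup\bigcup_{\eta<\xi}\cE_\eta$, and let $\pi_{<\xi}$ be the union of those $\pi_\eta$, $\eta<\xi$, for which $(M_\eta,N_\eta)=(M,N)$. We require:
\begin{enumerate}
\item[(a)] $\cE_{<\xi}\subseteq\cE_\xi\subseteq\cB(G_{\xi+1})$, and $\cE_\xi$ is a family of positive sets closed under finite intersections;
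\item[(b)] $\pi_{<\xi}\subseteq\pi_\xi\subseteq({}^IM\cap G_{\xi+1})\times({}^IN\cap G_{\xi+1})$;
\item[(c)] ${}^IM\cap G_\xi\subseteq\dom(\pi_\xi)$ and ${}^IN\cap G_\xi\subseteq\range(\pi_\xi)$;
\item[(d)] if $(x_k,y_k)\in\pi_\xi$ for $k<n$ and $\phi$ is a formula in $n$ variables, then
\[
\{i\in I: M\models\phi(\bar x(i))\Leftrightarrow N\models\phi(\bar y(i))\}
\]
includes a member of $\cE_\xi$.
\end{enumerate}
Suppose we have reached stage $\xi$, and put $g=g_\xi$. Then $\cE_{<\xi}\subseteq\cB(G_\xi)$ and $\pi_{<\xi}\subseteq G_\xi\times G_\xi$. Moreover (d) holds for $\pi_{<\xi}$ and $\cE_{<\xi}$; for $n=0$ this is because $M\equiv N$. Say that $R\subseteq M\times N$ \emph{preserves} $\phi$ if $M\models\phi(\bar a)\Leftrightarrow N\models\phi(\bar b)$ whenever all the pairs $(a_k,b_k)$ are in $R$. Let $\cE_\xi$ be the closure under finite intersections of $\cE_{<\xi}$ together with the following members of $\cB(G_{\xi+1})$:
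\begin{enumerate}
\item $\{i:(x(i),y(i))\in R_{g(i)}\}$, for $(x,y)\in\pi_{<\xi}$;
\item $\{i:x(i)\in\dom(R_{g(i)})\}$, for $x\in{}^IM\cap G_\xi$;
\item $\{i:y(i)\in\range(R_{g(i)})\}$, for $y\in{}^IN\cap G_\xi$;
\item $\{i:R_{g(i)}\text{ preserves }\phi\}$, for each formula $\phi$.
\end{enumerate}

\begin{claim}
Every member of $\cE_\xi$ is positive.
\end{claim}

\begin{proof}
Take $A\in\cE_{<\xi}$ and finitely many sets of the forms (1)--(4). Let them involve the tuples $\bar x,\bar y$ in (1), the tuple $\bar x'$ in (2), the tuple $\bar y''$ in (3), and the finite set of formulas $\Delta$ in (4). Choose disjoint tuples of variables $\bar u,\bar u',\bar u''$ of the lengths of $\bar x,\bar x',\bar y''$. Let $\Delta_0$ be the finite set of all instances of members of $\Delta$ in these variables. Let $\Delta_1$ consist of the formulas $\exists\bar u''\delta$, where $\delta$ is a conjunction of the members of $\Delta_0$, each taken with or without negation. Obtain $\Delta_2$ from $\Delta_1$ in the same way, using $\exists\bar u'$.

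By (d) there is $A'\subseteq A$ in $\cE_{<\xi}$ such that $\bar x(i)$ and $\bar y(i)$ agree on $\Delta_2$ for all $i\in A'$. For such an $i$, there is $\bar b$ in $N$ such that $\bar x(i)\bar x'(i)$ and $\bar y(i)\bar b$ agree on $\Delta_1$. Then there is $\bar a$ in $M$ such that $\bar x(i)\bar x'(i)\bar a$ and $\bar y(i)\bar b\,\bar y''(i)$ agree on $\Delta_0$. Pairing these two tuples gives a finite relation $R_v$ which meets, at $i$, all the finitely many demands made on $R_{g(i)}$.

For any $i\in I$, let $f(i)$ be the least $v$ such that $R_v$ meets these demands at $i$, and let $f(i)=0$ if there is none. Then $f$ is the value of a definable operation at $\bar x,\bar y,\bar x',\bar y''$, so $f\in G_\xi$. By genericity $\{i\in A':g(i)=f(i)\}$ is positive, and it is included in all the given sets.
\end{proof}

For $x\in{}^IM\cap G_\xi$, let $y(i)$ be the least $b$ with $(x(i),b)\in R_{g(i)}$, or $\min N$ if there is no such $b$. Then $y\in G_{\xi+1}$. Symmetrically, assign a partner $x$ to each $y\in{}^IN\cap G_\xi$. Let $\pi_\xi$ consist of $\pi_{<\xi}$ and all these pairs. For every $(x,y)\in\pi_\xi$ the set $\{i:(x(i),y(i))\in R_{g(i)}\}$ is in $\cE_\xi$, so the sets (4) give (d). This completes the induction.

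Let $\cD$ be an ultrafilter extending $\bigcup_{\xi<\theta}\cE_\xi$. Given a pair $(M,N)$, let $\pi$ be the union of the $\pi_\xi$ with $(M_\xi,N_\xi)=(M,N)$. By (c), $\pi$ has domain ${}^IM$ and range ${}^IN$. By (d) and \L o\'s's theorem, $\{(x/\cD,y/\cD):(x,y)\in\pi\}$ preserves all formulas, including equality. It is therefore an isomorphism.
\end{proof}

\begin{convention}\label{conv}
Until Theorem \ref{thm:zfc}, assume that $\lambda<\kappa$ are infinite cardinals, that $2^\lambda\leq\kappa^+<2^\kappa$, and that $\cC$ is a cofinal subset of $([\kappa]^\lambda,\subseteq)$ of size at most $\kappa$.
\end{convention}

It follows that $\cf(\kappa)>\lambda$. Otherwise $\cC$ is a union of at most $\lambda$ families of size less than $\kappa$. Choosing a point outside the union of each of these families gives a set that no member of $\cC$ includes.

\begin{definition}
A sequence $S=\langle S(j):j<\lambda\rangle$ of subsets of $\lambda$ is \emph{narrow} if $|\bigcup_{j\in Z}S(j)|<\lambda$ for every $Z\in[\lambda]^{<\lambda}$. A subset of ${}^\lambda\lambda$ is \emph{small} if it is covered by at most $\kappa$ sets of the form $\prod_{j<\lambda}S(j)$ with $S$ narrow.
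\end{definition}

Singletons are small, and a union of $\kappa$ small sets is small. For regular $\lambda$, the whole space ${}^\lambda\lambda$ is small exactly when the dominating number $\mathfrak d_\lambda$ is at most $\kappa$. We first deal with the case that ${}^\lambda\lambda$ is small.

\begin{lemma}\label{lem:onto}
Suppose ${}^\lambda\lambda$ is small. Then there is a set $\Psi\subseteq{}^\kappa\lambda$ of size at most $\kappa$ such that, for every family of at most $\lambda$ members of $[\kappa]^\lambda$, some $\psi\in\Psi$ maps each member of the family onto $\lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be a set of at most $\kappa$ narrow sequences whose products cover ${}^\lambda\lambda$. Partition $\lambda$ into sets $E_\eta$, $\eta<\lambda$, of size $\lambda$, and list $\lambda\times\lambda$ as $\langle(\beta_\eta,v_\eta):\eta<\lambda\rangle$.

Given $S,T\in\mathcal S$, put $P(j)=\{y\in S(j):j\in T(y)\}$. By induction on $\eta<\lambda$, let $Z_\eta=\bigcup_{\zeta<\eta}S(j_\zeta)$ and choose
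\[
j_\eta\in E_\eta\setminus\bigcup_{y\in Z_\eta}T(y).
\]
This is possible because $S$ and $T$ are narrow. Since $P(j_\eta)\cap Z_\eta=\emptyset$, the sets $P(j_\eta)$ are pairwise disjoint. Let $\psi_{S,T}:\lambda\to\lambda$ have the constant value $v_\eta$ on $P(j_\eta)$, for each $\eta$.

Now let $Y_\beta\in[\lambda]^\lambda$ for $\beta<\lambda$. Choose an injection $x:\lambda\to\lambda$ with $x[E_\eta]\subseteq Y_{\beta_\eta}$ for all $\eta$, and choose $x':\lambda\to\lambda$ with $x'\circ x=\mathrm{id}$. Take $S,T\in\mathcal S$ with $x\in\prod_jS(j)$ and $x'\in\prod_jT(j)$. Then $x(j)\in P(j)$ for every $j$. So $\psi_{S,T}$ sends the point $x(j_\eta)$ of $Y_{\beta_\eta}$ to $v_\eta$, and hence maps each $Y_\beta$ onto $\lambda$.

Finally, for each $a\in\cC$, copy the functions $\psi_{S,T}$ to $a$ by a fixed bijection between $a$ and $\lambda$, and extend them to $\kappa$ by the value $0$. Let $\Psi$ consist of all the resulting functions. It is as required, since any $\lambda$ members of $[\kappa]^\lambda$ lie inside a single $a\in\cC$.
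\end{proof}

The functions $g_x$ in the next proof replace the independent family of Engelking and Kar\l owicz \cite{ek} that is used in \cite{sh13}, and that requires $\kappa^\lambda=\kappa$. The counting of traces is in the spirit of Jech and Prikry \cite{jp}.

\begin{proposition}\label{prop:long}
If ${}^\lambda\lambda$ is small, then there is a generic chain for some $(I,\cF,\lambda)$ with $|I|\leq\kappa$.
\end{proposition}

\begin{proof}
Take $\Psi$ from Lemma \ref{lem:onto}. The sets $\{\psi\in\Psi:\psi[Y]=\lambda\}$, for $Y\in[\kappa]^\lambda$, generate a proper $\lambda^+$-complete filter $\cF_0$ on $\Psi$. Let $I=\cC\times\Psi$. Put $B\subseteq I$ into $\cF$ if there is $b\in[\kappa]^{\leq\lambda}$ such that
\[
\{\psi:(a,\psi)\in B\}\in\cF_0\quad\text{for all $a\in\cC$ with $b\subseteq a$.}
\]
Then $\cF$ is a proper $\lambda^+$-complete filter.

\begin{claim}
If $G\subseteq{}^I\lambda$ and $|G|<2^\kappa$, then some function is generic over $G$.
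\end{claim}

\begin{proof}
Let $\rho=|G|+\kappa^+$, so that $\rho<2^\kappa$. For each $a\in\cC$ fix an injection $e_a:\mathcal P(a)\to\kappa^+$. As $|\cC|\leq\kappa$, the sets
\[
X_\gamma=\{x\subseteq\kappa: e_a(x\cap a)<\gamma\text{ for all }a\in\cC\},\qquad\gamma<\kappa^+,
\]
cover $\mathcal P(\kappa)$. Fix $\gamma$ with $|X_\gamma|>\rho$ and an injection $d:\gamma\to\kappa$. For $x\in X_\gamma$ define $g_x\in{}^I\lambda$ by
\[
g_x(a,\psi)=\psi\big(d(e_a(x\cap a))\big).
\]

Let $Y\in[X_\gamma]^\lambda$. There is $b\in[\kappa]^{\leq\lambda}$ on which the members of $Y$ have distinct traces. If $b\subseteq a\in\cC$, then $\{d(e_a(x\cap a)):x\in Y\}$ has size $\lambda$. Therefore
\[
\big\{i\in I:\{g_x(i):x\in Y\}=\lambda\big\}\in\cF.
\]
So for any positive $A$ and any $f\in{}^I\lambda$, the sets $\{i\in A:g_x(i)=f(i)\}$, $x\in Y$, cover $A$ modulo $\cF$. By $\lambda^+$-completeness one of them is positive.

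As $Y$ was arbitrary, for each such pair $(A,f)$ there are fewer than $\lambda$ sets $x\in X_\gamma$ for which $\{i\in A:g_x(i)=f(i)\}$ is not positive. Genericity over $G$ involves at most $\rho$ pairs. Hence $g_x$ is generic over $G$ for some $x\in X_\gamma$.
\end{proof}

Let $\theta=\cf(2^\kappa)$. By K\"onig's theorem $\theta\geq\kappa^+\geq2^\lambda$. Write ${}^I\lambda$ as an increasing union of $\theta$ sets of size less than $2^\kappa$, and close each of them under all operations. There are only $2^\lambda<2^\kappa$ operations, so the sizes remain below $2^\kappa$. By the claim we obtain a generic chain.
\end{proof}

In the remaining case we build a chain of length $\kappa^+$, whose members may have size $2^\kappa$. Give $\lambda$ the discrete topology and ${}^\lambda\lambda$ the usual product topology. This is a Hausdorff space with a base of size $\lambda$.

\begin{lemma}\label{lem:open}
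Suppose $n<\omega$ and $K_0,\dots,K_{n-1}\subseteq{}^\lambda\lambda$ are not small. Then there are pairwise disjoint open sets $O_v$, $v<\lambda$, each of which meets every $K_l$.
\end{lemma}

\begin{proof}
Remove from $K_l$ all basic open sets that meet it in a small set. The part removed is small. So we may assume that $U\cap K_l$ is not small whenever $U$ is an open set meeting $K_l$. The sets $K_l$ are infinite, so there are pairwise disjoint open sets $U_l$ with $U_l\cap K_l\neq\emptyset$. It suffices to find $\lambda$ disjoint open subsets of $U_l$ that meet $K_l$, for we can then take unions over $l$.

Let $U$ be any open set meeting $K_l$, and put $S(j)=\{x(j):x\in U\cap K_l\}$. For each $j$, the open sets $\{x\in U:x(j)=v\}$, $v\in S(j)$, are disjoint and meet $K_l$. The sequence $S$ is not narrow, because $U\cap K_l$ is not small. If $\lambda$ is regular, then some $S(j)$ has size $\lambda$, and we are done. If $\lambda$ is singular, then for each $\rho<\lambda$ some $S(j)$ has size at least $\rho$. In this case first find $\cf(\lambda)$ disjoint open subsets of $U_l$ meeting $K_l$. Then repeat the argument inside each of them, with cardinals $\rho$ running through a cofinal subset of $\lambda$.
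\end{proof}

\begin{lemma}\label{lem:local}
Suppose ${}^\lambda\lambda$ is not small. Let $I=[\kappa]^{<\omega}$, and let $\cH$ be a set of at most $\kappa$ partial functions from $I$ to $\lambda$, each of size at most $\lambda$. Then there is $g\in{}^I\lambda$ which agrees at some point with every function $f:A\to\lambda$ such that:
\begin{enumerate}
\item $A$ is cofinal in $(I,\subseteq)$;
\item for every $b\in[A]^{\leq\lambda}$ there is $h\in\cH$ with $f\rest b\subseteq h\subseteq f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cf(\kappa)>\lambda$, we can choose distinct ordinals $\alpha_h<\kappa$, for $h\in\cH$, with $\bigcup\dom(h)\subseteq\alpha_h$. We define sets $K_\alpha\subseteq{}^\lambda\lambda$ for $\alpha<\kappa$, and open sets $O_{i,v}$ for $i\in I$ and $v<\lambda$, as follows:
\begin{itemize}
\item once $K_\beta$ is known for all $\beta\in i$, use Lemma \ref{lem:open} to choose pairwise disjoint open sets $O_{i,v}$, $v<\lambda$, each of which meets every non-small $K_\beta$ with $\beta\in i$;
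\item if $\alpha=\alpha_h$, let $K_\alpha={}^\lambda\lambda\setminus\bigcup_{i\in\dom(h)}O_{i,h(i)}$, and if $\alpha$ is not of this form, let $K_\alpha=\emptyset$.
\end{itemize}
This is a legitimate induction on $\alpha$, because every $i\in\dom(h)$ is a subset of $\alpha_h$. As ${}^\lambda\lambda$ is not small, there is a point $r\in{}^\lambda\lambda$ which lies in no small $K_\alpha$. Let $g(i)=v$ if $r\in O_{i,v}$, and let $g(i)=0$ if there is no such $v$.

Suppose that $f:A\to\lambda$ satisfies (1) and (2) but agrees with $g$ nowhere. Then $r$ is not in the open set $O=\bigcup_{i\in A}O_{i,f(i)}$. The space has a base of size $\lambda$, so at most $\lambda$ of these sets already have union $O$. By (2) there is $h\in\cH$ with $K_{\alpha_h}={}^\lambda\lambda\setminus O$. This set contains $r$, so it is not small. By (1) there is $i\in A$ with $\alpha_h\in i$. Then $O_{i,f(i)}$ meets $K_{\alpha_h}$, although it is a subset of $O$. This is a contradiction.
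\end{proof}

\begin{proposition}\label{prop:short}
If ${}^\lambda\lambda$ is not small, then there is a generic chain for some $(I,\cF,\lambda)$ with $|I|=\kappa$.
\end{proposition}

\begin{proof}
Let $I=[\kappa]^{<\omega}$, and let $\cF$ be generated by the sets $\{i\in I:t\subseteq i\}$ for $t\in I$. The positive sets are then the cofinal sets. Let $\cC'$ be a cofinal subset of $[I]^\lambda$ of size at most $\kappa$. List all operations in a sequence of length $\kappa^+$. For each $a\in\cC'$, write ${}^a\lambda$ as an increasing union $\bigcup_{\xi<\kappa^+}H_{a,\xi}$, where $H_{a,\xi}$ has size at most $\kappa$ and is closed under the first $\xi$ operations. All this is possible because $2^\lambda\leq\kappa^+$. Put
\[
G_\xi=\{f\in{}^I\lambda: f\rest a\in H_{a,\xi}\text{ for all }a\in\cC'\}.
\]
These sets increase with $\xi$, and $G_\xi$ is closed under the first $\xi$ operations. Their union is ${}^I\lambda$, since $|\cC'|\leq\kappa$.

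Fix $\xi<\kappa^+$. Apply Lemma \ref{lem:local} to the set $\cH$ of all functions
\[
h\rest\{i\in a:h'(i)=1\text{ and }t\subseteq i\},
\]
where $a\in\cC'$, $h,h'\in H_{a,\xi}$ and $t\in I$, and let $g$ be the resulting function. Suppose $f\in G_\xi$ and $A\in\cB(G_\xi)$ is cofinal. For every $t\in I$, the function $f\rest\{i\in A:t\subseteq i\}$ satisfies (1) and (2) of the lemma. So $g(i)=f(i)$ for some $i\in A$ with $t\subseteq i$. Thus $g$ is generic over $G_\xi$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:zfc}
Suppose $\lambda\leq\kappa$ are infinite cardinals, $2^\lambda\leq\kappa^+$ and $\cf([\kappa]^\lambda,\subseteq)\leq\kappa$. Then there is an ultrafilter $\cD$ on $\kappa$ such that $M^\kappa/\cD\cong N^\kappa/\cD$ for all models $M\equiv N$ of size at most $\lambda$ in a vocabulary of size at most $\lambda$. In particular $\KS(\lambda,\kappa)$ holds.
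\end{theorem}

\begin{proof}
If $2^\kappa=\kappa^+$, use Keisler's theorem. Otherwise $2^\lambda<2^\kappa$, so $\lambda<\kappa$ and Convention \ref{conv} applies. One of Propositions \ref{prop:long} and \ref{prop:short} gives a generic chain on a set $I$ of size at most $\kappa$. Proposition \ref{prop:chain} gives an ultrafilter on $I$, which we transfer to $\kappa$ by an injection.
\end{proof}

\begin{corollary}\label{cor:zfc}
If $n<\omega$ and $2^\lambda=\lambda^{+(n+1)}$, then $\KS(\lambda,\lambda^{+n})$ holds. In particular $2^{\aleph_0}=\aleph_2$ implies $\KS(\aleph_0,\aleph_1)$.
\end{corollary}

\begin{proof}
Every subset of $\lambda^{+(k+1)}$ of size $\lambda$ is bounded. So induction on $k$ gives $\cf([\lambda^{+k}]^\lambda,\subseteq)\leq\lambda^{+k}$, and Theorem \ref{thm:zfc} applies.
\end{proof}

\section{An optimality result}\label{sec:forcing}

We now show that, for uncountable models, the hypothesis $2^\lambda\leq\kappa^+$ is consistently necessary. For a regular cardinal $\rho$, let $L_\rho$ be $\rho\times\bQ$ with the lexicographic order. These are dense linear orders without endpoints, so they are all elementarily equivalent, and $L_\omega\cong\bQ$. For every ultrafilter $\cD$ on $\kappa$, the orders $L_\rho^\kappa/\cD$ and $(\rho,<)^\kappa/\cD$ have the same cofinality. The main case of the next theorem is $\mu=\aleph_0$, where the forcing is c.c.c.

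\begin{theorem}\label{thm:forcing}
Assume GCH, and let $\mu<\chi$ be infinite regular cardinals. There is a ${<}\mu$-closed, $\mu^+$-c.c.\ forcing notion $\bP$ of size $\chi$ such that the following hold in $V^{\bP}$ for every infinite cardinal $\kappa$:
\begin{enumerate}
\item $2^\kappa=\chi$ if $\mu\leq\kappa<\chi$, and $2^\kappa=\kappa^+$ otherwise;
\item if $\kappa^+<\chi$, then $L_\mu^\kappa/\cD\not\cong L_{\mu^+}^\kappa/\cD'$ for all ultrafilters $\cD,\cD'$ on $\kappa$;
\item for every $\lambda>\mu$, $\KS(\lambda,\kappa)$ holds if and only if $\max\{\lambda,\chi\}\leq\kappa^+$.
\end{enumerate}
\end{theorem}

As in \cite{gs1,gs2,goto}, the ultrapowers will be told apart by cofinalities. The chain condition keeps the cofinality of $(\mu^+,<)^\kappa/\cD'$ small, and the work lies in making that of $(\mu,<)^\kappa/\cD$ large. For $\mu=\kappa=\omega$ it is enough to add dominating reals. For $\mu=\omega<\kappa$ this is not possible: no function from $\kappa$ to $\omega$ dominates even the constant functions modulo finite sets. We shall instead dominate each function only on a Cohen generic set or on its complement, whichever belongs to $\cD$. Different ultrafilters make opposite choices, which threatens the chain condition. To avoid this, the Cohen set used for the $\alpha$-th function will depend on the choices made for the earlier functions.

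We start with the definition of the forcing. By GCH, $\mu^{<\mu}=\mu$ and $|H(\chi)|=\chi$. Fix an injection $e:H(\chi)\to\chi$ and a sequence $\langle t_\gamma:\gamma<\chi\rangle$ of members of $H(\chi)$ in which each member occurs cofinally often.

\begin{definition}
Let $\bP$ be a forcing notion. A \emph{simple $\bP$-name} for a member of an ordinal $\rho$ is a function from a maximal antichain of $\bP$ to $\rho$, interpreted in the obvious way. A \emph{$\bP$-task} is a triple $(\theta,\bar\eps,\bar f)$, where:
\begin{enumerate}
\item $\theta<\chi$;
\item $\bar\eps=\langle\dot\eps_\alpha:\alpha<\theta\rangle$ is a sequence of simple $\bP$-names for members of $2$;
\item $\bar f=\langle\dot f_{\alpha,i}:\alpha,i<\theta\rangle$ is a family of simple $\bP$-names for members of $\mu$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:forcing}
We define $\bP_\delta$ by induction on $\delta\leq\chi$, and let $\bP=\bP_\chi$.

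Suppose $\gamma<\chi$ and $\bP_\gamma$ is defined. If $t_\gamma$ is a $\bP_\gamma$-task $(\theta,\bar\eps,\bar f)$, put
\[
\theta_\gamma=\theta,\qquad W_\gamma=\{e(\bar\eps\rest\alpha):\alpha<\theta\},
\]
and for $\nu=e(\bar\eps\rest\alpha)\in W_\gamma$ write $\dot\eps^\gamma_\nu=\dot\eps_\alpha$ and $\dot f^\gamma_{\nu,i}=\dot f_{\alpha,i}$. Otherwise put $\theta_\gamma=0$ and $W_\gamma=\emptyset$.

A condition in $\bP_\delta$ is a triple $p=(c^p,g^p,m^p)$ such that:
\begin{enumerate}
\item[$(\alpha)$] $c^p,g^p,m^p$ are partial functions of size less than $\mu$, where $c^p$ maps $\chi\times\chi$ to $2$, $g^p$ maps $\{(\gamma,i):\gamma<\delta,\ i<\theta_\gamma\}$ to $\mu$, and $m^p$ maps $\{(\gamma,\nu):\gamma<\delta,\ \nu\in W_\gamma\}$ to $\mu$;
\item[$(\beta)$] for each $\gamma<\delta$, the triple
\[
p\rest\gamma=(c^p,\ g^p\rest(\gamma\times\chi),\ m^p\rest(\gamma\times\chi))
\]
belongs to $\bP_\gamma$;
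\item[$(\gamma)$] if $(\gamma,\nu)\in\dom(m^p)$, then $p\rest\gamma$ decides $\dot\eps^\gamma_\nu$;
\item[$(\delta)$] if $(\gamma,\nu)\in\dom(m^p)$ and $(\gamma,i)\in\dom(g^p)$, then
\[
p\rest\gamma\Vdash_{\bP_\gamma}\ \dot c(\nu,i)=\dot\eps^\gamma_\nu\ \rightarrow\ \dot f^\gamma_{\nu,i}\leq\max\{m^p(\gamma,\nu),g^p(\gamma,i)\}.
\]
\end{enumerate}
Here $\dot c$ names the union of the first coordinates of the conditions in the generic filter. A condition $q$ \emph{extends} $p$ if it includes $p$ in each of the three coordinates.
\end{definition}

The purpose of the coding function $e$ is the following property.
\begin{enumerate}
\item[$(*)$] For any $\gamma,\gamma'<\chi$, there is at most one $\nu\in W_\gamma\cap W_{\gamma'}$ for which $\dot\eps^\gamma_\nu$ and $\dot\eps^{\gamma'}_\nu$ are different names.
\end{enumerate}
Indeed, let $\bar\eps$ and $\bar\eps'$ be the sequences in the two tasks. If $\nu=e(\bar\eps\rest\alpha)=e(\bar\eps'\rest\alpha')$, then $\alpha=\alpha'$ and $\bar\eps\rest\alpha=\bar\eps'\rest\alpha$. If the two names attached to $\nu$ differ, then $\alpha$ is the first place where $\bar\eps$ and $\bar\eps'$ differ.

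Unions of conditions are taken coordinatewise.

\begin{lemma}\label{lem:basic}
Let $\gamma\leq\delta\leq\chi$.
\begin{enumerate}
\item If $p\in\bP_\delta$ and $q\in\bP_\gamma$ extends $p\rest\gamma$, then $p\cup q\in\bP_\delta$. Hence $\bP_\gamma$ is a complete suborder of $\bP_\delta$.
\item The union of an increasing sequence of fewer than $\mu$ conditions in $\bP_\delta$ is a condition.
\item For $\gamma<\chi$, $i<\theta_\gamma$ and $\nu\in W_\gamma$, the conditions $p$ with $(\gamma,i)\in\dom(g^p)$ are dense in $\bP$, and so are those with $(\gamma,\nu)\in\dom(m^p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whatever a condition forces is forced by its extensions. With this, the first assertion of (1) and clause (2) follow by induction on $\delta$. We have $\bP_\gamma\subseteq\bP_\delta$, and restriction to $\gamma$ shows that conditions in $\bP_\gamma$ which are compatible in $\bP_\delta$ are compatible in $\bP_\gamma$. This gives the second assertion of (1).

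For (3), suppose $(\gamma,i)\notin\dom(g^p)$. By (2), some $q\in\bP_\gamma$ extending $p\rest\gamma$ decides $\dot f^\gamma_{\nu',i}$ for all $\nu'$ with $(\gamma,\nu')\in\dom(m^p)$. As $\mu$ is regular, the values have a bound below $\mu$. Extend $p\cup q$ by taking this bound as the value of the second coordinate at $(\gamma,i)$. Similarly, if $(\gamma,\nu)\notin\dom(m^p)$, let $q$ decide $\dot\eps^\gamma_\nu$ and all $\dot f^\gamma_{\nu,i'}$ with $(\gamma,i')\in\dom(g^p)$. Take a bound on the latter values as the value of the third coordinate at $(\gamma,\nu)$.
\end{proof}

Note that $\bP=\bigcup_{\gamma<\chi}\bP_\gamma\subseteq H(\chi)$. Also $\bP_0$ is the forcing for adding $\chi$ Cohen subsets of $\mu$, so $\dot c$ names a total function from $\chi\times\chi$ to $2$.

\begin{lemma}\label{lem:cc}
$\bP$ satisfies the $\mu^+$-chain condition.
\end{lemma}

\begin{proof}
For $p\in\bP$, let $u(p)$ be the set of ordinals that occur as a coordinate of a pair in $\dom(c^p)\cup\dom(g^p)\cup\dom(m^p)$. Then $|u(p)|<\mu$. Suppose $\mu^+$ conditions are given. Since $\mu^{<\mu}=\mu$, we may assume that the sets $u(p)$ form a $\Delta$-system with root $r$, and that the restrictions of $c^p,g^p,m^p$ to $r\times r$ do not depend on $p$. Let
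\[
Z=\{\nu:\text{for some }\gamma,\gamma'\in r,\ \nu\in W_\gamma\cap W_{\gamma'}\text{ and }\dot\eps^\gamma_\nu\neq\dot\eps^{\gamma'}_\nu\},
\]
where the inequality is between names. By $(*)$ we have $|Z|<\mu$. So we can pick two of the conditions, $p$ and $q$, such that the disjoint sets $a=u(p)\setminus r$ and $b=u(q)\setminus r$ both miss $Z$. We show that $p$ and $q$ are compatible.

Suppose $\nu\in a$ and $(\gamma,\nu)\in\dom(m^p)$ for some $\gamma\in r$. Then $p\rest\gamma$ forces a value $k_\nu\in2$ on $\dot\eps^\gamma_\nu$. Since $\nu\notin Z$, this name is the same for all such $\gamma$, and so $k_\nu$ does not depend on $\gamma$. Put
\[
c'(\nu,i)=1-k_\nu\quad\text{for all }i\in b.
\]
Do the same with $(p,a)$ and $(q,b)$ interchanged. This defines a function $c'$ of size less than $\mu$ whose domain is a subset of $(a\times b)\cup(b\times a)$, and hence is disjoint from $\dom(c^p)\cup\dom(c^q)$. Let
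\[
s=(c^p\cup c^q\cup c',\ g^p\cup g^q,\ m^p\cup m^q).
\]
The three coordinates are functions, because $p$ and $q$ overlap only in $r\times r$.

We check by induction on $\delta\leq\chi$ that $s\rest\delta\in\bP_\delta$. Let $\gamma<\delta$. By the induction hypothesis, $s\rest\gamma$ is a condition, and it extends both $p\rest\gamma$ and $q\rest\gamma$. So it decides $\dot\eps^\gamma_\nu$ whenever $(\gamma,\nu)\in\dom(m^s)$. It also forces the last requirement of Definition \ref{def:forcing} whenever $(\gamma,\nu)$ and $(\gamma,i)$ both come from $p$ or both come from $q$. Up to symmetry, the remaining case is
\[
(\gamma,\nu)\in\dom(m^p)\setminus\dom(m^q),\qquad(\gamma,i)\in\dom(g^q)\setminus\dom(g^p).
\]
Here $\gamma\in u(p)\cap u(q)=r$. As $p$ and $q$ have the same restrictions to $r\times r$, it follows that $\nu\in a$ and $i\in b$. Thus $s\rest\gamma$ forces both $\dot c(\nu,i)=1-k_\nu$ and $\dot\eps^\gamma_\nu=k_\nu$, and the required implication holds vacuously. So $s$ is a common extension of $p$ and $q$.
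\end{proof}

By Lemmas \ref{lem:basic} and \ref{lem:cc}, $\bP$ preserves cardinals and cofinalities.

\begin{proposition}\label{prop:bound}
In $V^{\bP}$, let $\cD$ be an ultrafilter on an infinite cardinal $\kappa<\chi$. Then either the constant functions are cofinal in $(\mu,<)^\kappa/\cD$, or every subset of this order of size less than $\chi$ is bounded.
\end{proposition}

\begin{proof}
We first prove the following.

\begin{claim}
In $V^{\bP}$, suppose $\theta<\chi$, $\cD$ is an ultrafilter on $\theta$, and $f_\alpha\in{}^\theta\mu$ for $\alpha<\theta$. Then there are $g,m\in{}^\theta\mu$ such that for every $\alpha<\theta$,
\[
\{i<\theta:f_\alpha(i)\leq\max\{m(\alpha),g(i)\}\}\in\cD.
\]
\end{claim}

\begin{proof}
Work in $V$. Take a name $\dot\cD$ for $\cD$ which every condition forces to be an ultrafilter on $\theta$, and simple $\bP$-names $\dot f_{\alpha,i}$ for the values $f_\alpha(i)$. By Lemma \ref{lem:cc} and the regularity of $\chi$, every family of fewer than $\chi$ simple names for members of $\mu$, indexed by an ordinal or by its square, belongs to $H(\chi)$. So by induction on $\alpha<\theta$ we can put $\nu_\alpha=e(\langle\dot\eps_\beta:\beta<\alpha\rangle)$ and choose a simple name $\dot\eps_\alpha$ for a member of $2$ such that
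\[
\Vdash_{\bP}\ \{i<\theta:\dot c(\nu_\alpha,i)=\dot\eps_\alpha\}\in\dot\cD.
\]
The resulting $\bP$-task $t=(\theta,\bar\eps,\bar f)$ belongs to $H(\chi)$. For all large enough $\gamma<\chi$, the antichains occurring in $t$ are subsets of $\bP_\gamma$. They are maximal there by Lemma \ref{lem:basic}(1), so $t$ is a $\bP_\gamma$-task. Fix such a $\gamma$ with $t_\gamma=t$.

In the extension, define $g(i)=g^p(\gamma,i)$ and $m(\alpha)=m^p(\gamma,\nu_\alpha)$, using any $p$ in the generic filter for which these values are defined. By Lemma \ref{lem:basic}(3), $g$ and $m$ are total. By the last clause of Definition \ref{def:forcing}, we have $f_\alpha(i)\leq\max\{m(\alpha),g(i)\}$ whenever $c(\nu_\alpha,i)=\eps_\alpha$. The set of such $i$ is in $\cD$.
\end{proof}

Now suppose that the constants are not cofinal, and let $h/\cD$ lie above all of them. List a given family of fewer than $\chi$ functions from $\kappa$ to $\mu$ as $\langle f_\alpha:\alpha<\theta\rangle$, where $\kappa\leq\theta<\chi$. Extend the functions to $\theta$ arbitrarily, and apply the claim to the ultrafilter $\{A\subseteq\theta:A\cap\kappa\in\cD\}$. Since $m(\alpha)\leq h(i)$ for $\cD$-almost all $i$, the function $i\mapsto\max\{h(i),g(i)\}$ bounds every $f_\alpha$ modulo $\cD$.
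\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forcing}]
(1) The forcing adds $\chi$ subsets of $\mu$ and no subsets of smaller cardinals. It has size $\chi$ and is $\mu^+$-c.c., so for $\kappa\geq\mu$ there are at most $(\chi^\kappa)^V$ nice names for subsets of $\kappa$. By GCH in $V$, this number is $\chi$ if $\kappa<\chi$, and $\kappa^+$ otherwise.

(2) If $\rho>\kappa$ is regular, then the constants are cofinal in every ultrapower of $(\rho,<)$ over $\kappa$. So if $\kappa<\mu$, the two ultrapowers have the different cofinalities $\mu$ and $\mu^+$.

Suppose that $\mu\leq\kappa$. By Proposition \ref{prop:bound}, the cofinality of $L_\mu^\kappa/\cD$ is either $\mu$ or at least $\chi$. On the other hand, any $\mu$ functions from $\kappa$ to $\mu^+$ have a pointwise bound. By the chain condition, every function from $\kappa$ to $\mu^+$ is pointwise bounded by one from $V$, and there are only $\kappa^+$ of those. Hence
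\[
\mu<\cf(L_{\mu^+}^\kappa/\cD')\leq\kappa^+<\chi,
\]
and the two orders are not isomorphic.

(3) If $\max\{\lambda,\chi\}\leq\kappa^+$, then $2^\kappa=\kappa^+$ by (1), and Keisler's theorem gives $\KS(\lambda,\kappa)$. If $\chi>\kappa^+$, then $\KS(\lambda,\kappa)$ fails by (2). If $\lambda>\kappa^+$, it fails by the argument of \cite{gs1}: ultrapowers of $L_{\kappa^+}$ and $L_{\kappa^{++}}$ over $\kappa$ have cofinalities $\kappa^+$ and $\kappa^{++}$ respectively.
\end{proof}

\begin{corollary}\label{cor:optimal}
Assume GCH and let $\lambda$ be an uncountable cardinal.
\begin{enumerate}
\item If $\kappa\geq\lambda$ and $\cf([\kappa]^\lambda,\subseteq)\leq\kappa$, then there is a c.c.c.\ extension in which this inequality still holds, $2^\lambda=\kappa^{++}$, and $\KS(\lambda,\kappa)$ fails. So $\kappa^+$ cannot be replaced by $\kappa^{++}$ in Theorem \ref{thm:zfc}.
\item If $\kappa$ is any infinite cardinal with $\lambda\leq\kappa^+$, then there is a c.c.c.\ extension in which $\kappa$ is the least cardinal satisfying $\KS(\lambda,\kappa)$.
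\item If there is an inaccessible cardinal above $\lambda$, then there is a c.c.c.\ extension in which $\KS(\lambda,\kappa)$ fails for every infinite $\kappa<2^\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:forcing} with $\mu=\aleph_0$ and with $\chi$ equal to $\kappa^{++}$, to $\kappa^+$, and to the inaccessible cardinal, respectively. For (1), note that in a c.c.c.\ extension every set of $\lambda$ ordinals is included in a ground model set of size $\lambda$.
\end{proof}

The phenomenon is not confined to dense linear orders. The next proposition applies to the random graph, and to any complete countable theory which defines a linear order without a last element on the universe, such as real closed fields or a completion of Peano arithmetic. The invariant is a version of the one in \cite[Proposition 1.6]{sh326}.

\begin{proposition}
Let $\mu=\aleph_0$ and work in $V^{\bP}$. Suppose $T$ is a complete countable theory and $\phi(x,y)$ is a formula such that, for every $n$, $T$ proves
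\[
\forall y_0\dots y_n\,\exists x\bigwedge_{k\leq n}\phi(x,y_k)\qquad\text{and}\qquad\forall x_0\dots x_n\,\exists y\bigwedge_{k\leq n}\neg\phi(x_k,y).
\]
Then $T$ has a model $N$ of size $\aleph_1$ such that $M^\kappa/\cD\not\cong N^\kappa/\cD'$ whenever $M\models T$ is countable, $\kappa$ is infinite, $\kappa^+<\chi$, and $\cD,\cD'$ are ultrafilters on $\kappa$.
\end{proposition}

\begin{proof}
By compactness there is an elementary chain $\langle N_\alpha:\alpha<\omega_1\rangle$ of countable models of $T$, with elements $b_\alpha\in N_{\alpha+1}$ such that $\neg\phi(a,b_\alpha)$ holds for all $a\in N_\alpha$. Necessarily $b_\alpha\notin N_\alpha$, so the union $N$ has size $\aleph_1$. For $f:\kappa\to\omega_1$ in $V$, put $b_f=\langle b_{f(i)}:i<\kappa\rangle$. By the chain condition, for every $a\in{}^\kappa N$ there is such an $f$ with $a(i)\in N_{f(i)}$ for all $i$. So $N^\kappa/\cD'$ omits the set of formulas $\phi(x,b_f/\cD')$, which has size at most $\kappa^+$.

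Now identify the universe of $M$ with $\omega$. If the constants are cofinal in $(\omega,<)^\kappa/\cD$, then $M^\kappa/\cD\cong M$ is countable, and we are done. Otherwise, by Proposition \ref{prop:bound}, any $\kappa^+$ functions $y_\alpha\in{}^\kappa\omega$ are bounded modulo $\cD$ by some $g$. Choose $x(i)\in M$ with $M\models\phi(x(i),k)$ for all $k\leq g(i)$. Then $x/\cD$ satisfies all the formulas $\phi(x,y_\alpha/\cD)$. So the two ultrapowers are not isomorphic.
\end{proof}

\begin{remark}
Theorem \ref{thm:forcing} gives no information about pairs of countable models. We do not know whether $\KS(\aleph_0,\aleph_1)$ is a theorem of ZFC; by Corollary \ref{cor:zfc}, its failure requires $2^{\aleph_0}\geq\aleph_3$. Nor do we know whether the covering assumption can be removed from Theorem \ref{thm:zfc}, or the inaccessible cardinal from Corollary \ref{cor:optimal}(3).
\end{remark}

\begin{thebibliography}{99}

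\bibitem{ck} C. C. Chang and H. J. Keisler, \emph{Model Theory}, third edition, North-Holland, Amsterdam, 1990.

\bibitem{er} E. Ellentuck and R. v. B. Rucker, Martin's axiom and saturated models, \emph{Proc. Amer. Math. Soc.} 34 (1972), 243--249.

\bibitem{ek} R. Engelking and M. Kar\l owicz, Some theorems of set theory and their topological consequences, \emph{Fund. Math.} 57 (1965), 275--285.

\bibitem{gs1} M. Golshani and S. Shelah, The Keisler--Shelah isomorphism theorem and the continuum hypothesis, \emph{Fund. Math.} 260 (2023), 59--66.

\bibitem{gs2} M. Golshani and S. Shelah, The Keisler--Shelah isomorphism theorem and the continuum hypothesis II, arXiv:2112.15468.

\bibitem{goto} T. Goto, Keisler's theorem and cardinal invariants, \emph{J. Symb. Log.}, published online 2022; arXiv:2109.04438.

\bibitem{jp} T. Jech and K. Prikry, Cofinality of the partial ordering of functions from $\omega_1$ into $\omega$ under eventual domination, \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984), 25--32.

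\bibitem{keisler61} H. J. Keisler, Ultraproducts and elementary classes, \emph{Indag. Math.} 23 (1961), 477--495.

\bibitem{keisler64} H. J. Keisler, Ultraproducts and saturated models, \emph{Indag. Math.} 26 (1964), 178--186.

\bibitem{sh13} S. Shelah, Every two elementarily equivalent models have isomorphic ultrapowers, \emph{Israel J. Math.} 10 (1971), 224--233.

\bibitem{sh326} S. Shelah, Vive la diff\'erence I: Nonisomorphism of ultrapowers of countable models, in: \emph{Set Theory of the Continuum}, Math. Sci. Res. Inst. Publ. 26, Springer, New York, 1992, 357--405.

\end{thebibliography}

\end{document}
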